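# Permutation tests for data matrices with two sources of dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data matrix is usually tested by permuting either its rows or its columns. Often, however, the noise is the sum of a component with exchangeable rows and a component with exchangeable columns. Competitive gene set testing with correlated genes has this form, as do panel regressions with both serial and cross-sectional dependence. Neither permutation scheme is then valid, even if both are required to reject. We construct a test that is valid in finite samples under this model, for any test statistic and without moment conditions. It compares two symmetrized versions of the data, and it yields confidence intervals for regression coefficients. We also construct a studentized test that is valid under the same model and, under regularity conditions, has the local power of the $z$-test with known variance. The second test has large constants and serves to show that validity need not cost asymptotic power.

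## 1 Introduction to permutation tests for data matrices

Many analyses must choose between two ways of permuting a matrix. Gene set analysis permutes genes or subjects (Subramanian et al., 2005). Panel data analysis uses placebo units or placebo periods (Almeida et al., 2025). Studies of traits and environments permute species or sites (ter Braak et al., 2017). Each choice accounts for one source of variation and ignores the other.

The difficulty has received the most attention in gene set analysis. The *competitive* null hypothesis states that the genes in a set are no more associated with a phenotype than other genes are. Goeman and Bühlmann (2007) explained that permuting genes gives misleading $p$-values when genes are correlated, whereas permuting subjects tests the different hypothesis of no association. Proposed remedies include restandardization (Efron and Tibshirani, 2007), the bootstrap (Barry et al., 2008) and an estimated variance inflation factor (Wu and Smyth, 2012). In econometrics, the usual remedy is two-way clustering (Cameron et al., 2011). All of these rest on approximations. The closest finite-sample result is due to Guo et al. (2026), whose regression tests under multi-way clustering require the whole error array to be invariant under a group of permutations or sign changes.

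To our knowledge, two questions have remained open. First, is there a nontrivial test with finite-sample validity when both sources of variation are present, so that neither permutation scheme preserves the law of the data? In particular, can the competitive null hypothesis be tested under arbitrary correlation between genes? Second, must such a test lose power?

We answer both questions. First, we give a *paired permutation test* that is valid for any statistic whenever the noise is a row-exchangeable matrix plus a column-exchangeable matrix. Doubly exchangeable errors, the main setting of Guo et al. (2026), form a special case with one component equal to zero. Second, we obtain from it a competitive gene set test for any enrichment score, and confidence intervals for panel regressions. Third, we give a studentized test with the same validity that attains the Gaussian power envelope.

The first result uses the counting argument for pairwise comparisons behind the jackknife+ (Barber et al., 2021), which Guan (2024), Zhong (2024) and Li et al. (2026) applied to randomization tests. Our new step is an observable comparison that is reversed when the two unobserved components are permuted separately. The studentized test follows Berger and Boos (1994) in spending a small error probability on nuisance parameters. Its key step shows that the two components rarely cancel in any permutation-invariant norm.

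Section 2 states the model. Sections 3 and 4 study the two tests, and Section 5 discusses limitations. All proofs are in the supplementary material.

**Notation.** Let $\mathbb S_k$ be the group of $k\times k$ permutation matrices, and let $J_k=I-\mathbf 1\mathbf 1^\top/k$. Write $\langle F,G\rangle=\operatorname{tr}(F^\top G)$. Let $\|F\|_r$ be the entrywise $\ell_r$ norm, with $\|F\|=\|F\|_2$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 2 Basic setting and model

We observe an $m\times n$ matrix
$$
Y=\beta X+\sum_{l=1}^L\gamma_lZ_l+U+V, \tag{2.1}
$$
where $X,Z_1,\dots,Z_L$ are fixed and known. We test $\mathrm H_0:\beta=0$, with the $\gamma_l$ unknown.

**Assumption 2.1.** For all $P\in\mathbb S_m$ and $Q\in\mathbb S_n$, the pair $(PU,VQ)$ has the same law as $(U,V)$.

This holds if $U$ has exchangeable rows, $V$ has exchangeable columns, and the two are independent. It leaves the law of a row of $U$ and the law of a column of $V$ unrestricted. Fixed column effects can be absorbed in $U$, and fixed row effects in $V$.

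**Example 2.1 (Gene sets).** Let rows be genes and columns be subjects, and let $x\in\mathbb R^n$ be a nonconstant phenotype. Suppose that $Y=\theta x^\top+V$. Here $\theta$ holds the true effects, and the columns of $V$ are i.i.d. with an arbitrary law, independently of $\theta$. We formalize the competitive null hypothesis as exchangeability of $\theta$: genes may have effects, but the effects in a given set are like those in a random set. Assumption 2.1 then holds with $U=\theta x^\top$. Shifting the effects in a set $\mathcal A$ by $\beta$ corresponds to $X=\mathbf 1_{\mathcal A}x^\top$.

**Example 2.2 (Panels).** Let rows be units and columns be periods. The rows of $U$ may be i.i.d. time series with any serial dependence or nonstationarity. The columns of $V$ may be i.i.d. shocks with any cross-sectional dependence, such as factors whose loadings are related to $X$.

The next example shows why the classical tests fail.

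**Example 2.3 (Permuting one margin).** Let $X=ab^\top$, where $a$ and $b$ are unit vectors with zero sums and uniformly vanishing entries. Let $Y=ub^\top+av^\top$, with $u$ and $v$ independent standard normal vectors. Then $\langle X,Y\rangle\sim\mathcal N(0,2)$, but its row and column permutation distributions both approach $\mathcal N(0,1)$. Even the rule that requires both one-sided tests to reject has limiting size $1-\Phi(z_\alpha/\sqrt2)$. This is about $0.12$ for $\alpha=0.05$.

## 3 Theory for the paired permutation test

### 3.1 The test and its validity

Fix powers of two, possibly including $1$, that sum to $m$. Divide the rows uniformly at random into blocks of these sizes. Independently in each block, of size $k$ say, do nothing with probability $1/k$, and otherwise swap the rows along a uniformly random perfect matching. We call the resulting $P\in\mathbb S_m$ a *random pairing*. It satisfies $P=P^\top=P^{-1}$, and its expected number of fixed points is the number of blocks. Random pairings of the columns are defined in the same way.

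**Definition 3.1 (Paired permutation test).** Let $S$ be a measurable real function of an $m\times n$ matrix. It may depend on $(P,Q)$. If $L\ge1$, it must be unchanged by adding linear combinations of the matrices $Z_l+PZ_lQ$ and $PZ_l+Z_lQ$ to its argument.

1. Draw $B$ independent copies of $(P,Q)$, where $P$ and $Q$ are independent random pairings of the rows and of the columns.
2. Let $N$ be the number of draws for which
$$
S(Y+PYQ)\le S(PY+YQ). \tag{3.1}
$$
3. Report $p=2(1+N)/(B+1)$.

**Theorem 3.1 (Finite-sample validity).** *Under Assumption 2.1 and $\mathrm H_0$, we have $\mathbb P(p\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$. The supremum of $\mathbb P(p\le\alpha)$ over $m,n,B$, the block sizes, the statistics and the null laws equals $\alpha$.*

The second statement shows that the factor $2$ in the $p$-value cannot be reduced. The reason for the first is as follows. Under $\mathrm H_0$ with $L=0$, the matrix $Y^*=PU+VQ$ has the same law as $Y$. We cannot compute it, because we do not observe $U$ and $V$ separately. However, $P^2=I$ and $Q^2=I$ give
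$$
Y^*+PY^*Q=PY+YQ,\qquad PY^*+Y^*Q=Y+PYQ. \tag{3.2}
$$
Thus (3.1) compares $Y$ with $Y^*$ after applying the same symmetrization to both.

### 3.2 Competitive gene set testing

In Example 2.1, the subjects can be permuted in the ordinary way, which is useful when $n$ is small. Let $w=J_nx/\|J_nx\|^2$. Then $\widehat\theta=Yw$ is the vector of least-squares effects, and $\widehat\theta^{Q}=YQ^\top w$ is the same vector computed with permuted phenotypes.

**Theorem 3.2 (A valid competitive test).** *Let $Y=\theta x^\top+V$, where $(P\theta,VQ)$ has the law of $(\theta,V)$ for all $P\in\mathbb S_m$ and $Q\in\mathbb S_n$. Let $S:\mathbb R^m\to\mathbb R$ be measurable. In Definition 3.1, draw $Q$ uniformly from $\mathbb S_n$ and replace (3.1) by*
$$
S(\widehat\theta+P\widehat\theta^{Q})\le S(P\widehat\theta+\widehat\theta^{Q}).
$$
*Then $\mathbb P(p\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$.*

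The score $S$ can be a mean over the gene set, a sum of absolute values, a rank sum or a Kolmogorov–Smirnov enrichment score. The genes may have any variances, tails and correlations, and none of these is estimated. If the effects are exchangeable only within known strata, the same proof applies with the pairing drawn within strata.

### 3.3 Confidence intervals and power

Return to (2.1), with $P$ and $Q$ both random pairings. Define the double difference $\mathcal DM=(I-P)M(I-Q)$. Let $\widehat\beta_{P,Q}$ be the coefficient of $\mathcal DX$ in the least-squares regression of $\mathcal DY$ on $\mathcal DX,\mathcal DZ_1,\dots,\mathcal DZ_L$.

**Corollary 3.1 (Confidence interval).** *Let $k=\lfloor\alpha(B+1)/4\rfloor\ge1$. Form the closed interval from the $k$th smallest to the $k$th largest of the $B$ values $\widehat\beta_{P,Q}$. Count an unidentified coefficient as $-\infty$ for the lower endpoint and as $+\infty$ for the upper endpoint. Under Assumption 2.1, the interval contains $\beta$ with probability at least $1-\alpha$.*

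This resembles the subsample intervals of Hartigan (1969), but it needs neither independent nor symmetric errors.

From now on, let $L=0$. Assume that $X$ has zero row and column sums and that $\|X\|=1$. This can be arranged by centering and scaling whenever $J_mXJ_n\ne0$. Define
$$
\sigma^2=\mathbb E\langle X,U\rangle^2+\mathbb E\langle X,V\rangle^2,\qquad
\tau^2=\mathbb E\langle XQ,U\rangle^2+\mathbb E\langle PX,V\rangle^2 .
$$
Then $\sigma^2$ is the variance of the least-squares estimator $T=\langle X,Y\rangle$, and $\tau^2$ is the corresponding variance at placebo designs.

**Proposition 3.1 (Power).** *Let Assumption 2.1 hold, let $m,n\ge6$, and let $S(M)=\langle\mathcal DX,M\rangle$. Suppose that the row and column pairings have $r_1$ and $r_2$ blocks. There is an absolute constant $c$ such that, for $\beta>0$,*
$$
\mathbb P(p>\alpha)\le\frac c\alpha\left(\frac{\sigma^2+\tau^2}{\beta^2}+\frac{r_1}m+\frac{r_2}n+\frac1B\right).
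$$

Suppose that $\tau=O(\sigma)$, so that placebo designs are not much noisier than the real one, and that the last three terms vanish. The test then detects every signal with $\beta/\sigma\to\infty$, as the $z$-test with known variance does. It may lose a constant factor, which the next section removes.

## 4 Theory for a studentized test

### 4.1 Test statistic and finite-sample validity

Replace $Y$ by $J_mYJ_n$, which leaves $T$ unchanged. The variances of $T$ under uniform permutations of the rows, of the columns, and of both are
$$
v_{\rm r}=\frac{\|YX^\top\|^2}{m-1},\qquad
v_{\rm c}=\frac{\|X^\top Y\|^2}{n-1},\qquad
v_{\rm rc}=\frac{\|Y\|^2}{(m-1)(n-1)}.
$$
We studentize by $\widehat v=v_{\rm r}+v_{\rm c}-v_{\rm rc}$, a permutation analogue of the estimator of Cameron et al. (2011).

Assumption 2.1 implies neither that $\widehat v$ is accurate nor that $T$ is nearly normal. We therefore bound both errors from the data. For symmetric $k\times k$ matrices, let
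$$
s(F,G)=\frac{\|\operatorname{diag}F\|\,\|\operatorname{diag}G\|}{\sqrt k}+\frac{\|F\|\,\|G\|}{k},
$$
and define
$$
g=\frac{s(XX^\top,YY^\top)}{n-1}+\frac{s(X^\top X,Y^\top Y)}{m-1},\qquad
\ell=\frac{\|YX^\top\|_3}{(m-1)^{1/3}}+\frac{\|X^\top Y\|_3}{(n-1)^{1/3}}.
$$
Let $n_*=\min(m,n)$. For a deterministic $\eta>0$, put
$$
\varepsilon=\{\eta(n_*-1)\}^{-1/2},\qquad
e=2\varepsilon(v_{\rm r}+v_{\rm c}+v_{\rm rc})+72\eta^{-5/2}g .
$$
The studentized test rejects when
$$
T>z_{\alpha-10\eta}\sqrt{\max(\widehat v+e,0)}+24\eta^{-2}\ell. \tag{4.1}
$$

**Theorem 4.1 (Finite-sample validity).** *Let $\alpha\le1/2$, $0<\eta<\alpha/10$ and $n_*-1\ge4/\eta$. Under Assumption 2.1 and $\mathrm H_0$, the event (4.1) has probability at most $\alpha$.*

### 4.2 Asymptotic power

Consider a sequence of models with $0<\sigma<\infty$. The following conditions are used only for power.

**Assumption 4.1.** The matrices $U$ and $V$ are independent. The rows of $U$ are i.i.d. with covariance $\Sigma_U$, and the columns of $V$ are i.i.d. with covariance $\Sigma_V$. For a constant $\kappa\ge1$:

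1. every centered linear function $\xi$ of a row of $U$, or of a column of $V$, satisfies $\mathbb E\xi^4\le\kappa(\mathbb E\xi^2)^2$;
2. the diagonal entries of $\Sigma_U$ and $\Sigma_V$ are at most $\kappa\sigma^2$.

Let $X_i$ be the $i$th row and $X^j$ the $j$th column of $X$. Define
$$
\begin{aligned}
h={}&\max_i\left\{\|X_i\|^2+\frac{X_i\Sigma_UX_i^\top}{\sigma^2}\right\}
+\max_j\left\{\|X^j\|^2+\frac{X^{j\top}\Sigma_VX^j}{\sigma^2}\right\}\\
&+\frac{\|XX^\top\|}{\sigma^2}\left(\frac{\|\Sigma_U\|}n+\frac{\|\Sigma_V\|}m\right).
\end{aligned}
$$
The first two terms measure the influence of a single row or column. The last compares the root mean square covariance of the noise with $\sigma^2$.

**Theorem 4.2 (Oracle power).** *Fix $\alpha\le1/2$. Suppose that Assumption 4.1 holds, $\eta\to0$, $h=o(\eta^{12})$ and $\beta=O(\sigma)$. Then the rejection probability of (4.1) is*
$$
\Phi(\beta/\sigma-z_\alpha)+o(1).
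$$
*If $U$ and $V$ are Gaussian and $X\Sigma_U+\Sigma_VX=\sigma^2X$, then no level-$\alpha$ test has power above $\Phi(\beta/\sigma-z_\alpha)$ at $\beta>0$, even if the law of the noise is known.*

For example, $\eta=1/\log n_*$ works whenever $h=O(n_*^{-\delta})$ for some $\delta>0$. In Example 2.1, take two balanced groups, $|\mathcal A|\le m/2$, unit noise variances and $\sigma$ bounded away from zero. Then $h=O(|\mathcal A|^{-1}+n^{-1}+\bar\rho)$, where $\bar\rho=\|\Sigma_V\|/m$ is the root mean square correlation over all pairs of genes. Correlation inside the set may be strong.

Table 1 collects the guarantees.

**Table 1.** Finite-sample validity under Assumption 2.1.

| Test | $V=0$ | $U=0$ | General case |
|---|---|---|---|
| Row permutation | YES | NO | NO |
| Column permutation | NO | YES | NO |
| Both must reject | YES | YES | NO |
| Paired test | YES | YES | **YES** |
| Studentized test (4.1) | YES | YES | **YES** |

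## 5 Discussion

Finite-sample inference remains possible when the noise is a sum of two components with different invariances. The paired test is the one intended for practice. It needs two evaluations of the statistic per draw, and it can be conservative. The constants in (4.1) are far too large for data sets of ordinary size, so Theorem 4.2 is a statement about attainable power.

Three issues remain. First, a test with oracle power and small constants would be valuable. Second, our power results do not cover nuisance regressors other than row and column effects. Third, our competitive null hypothesis treats the effects as exchangeable. We do not address versions that only equate a summary of fixed effects inside and outside the set, as in Barry et al. (2008).

# Supplementary material

Section A collects facts about permutation statistics. Section B proves two lemmas, and Section C proves the main results.

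## A Review of some results on permutation statistics

In this section, $\Pi$ is uniform on $\mathbb S_k$ and $k\ge6$.

**Lemma A.1 (Linear statistics).** *Let $F$ and $G$ be $k\times l$ matrices with zero column sums. Then $\langle F,\Pi G\rangle$ has mean zero and variance*
$$
t^2=\frac{\|FG^\top\|^2}{k-1}\le\frac{\|F\|^2\|G\|^2}{k-1}.
$$
*It can be coupled with a standard normal $\zeta$ so that $\mathbb E|\langle F,\Pi G\rangle-t\zeta|\le4\lambda$, where $\lambda=\|FG^\top\|_3/(k-1)^{1/3}$.*

*Proof.* The array $FG^\top$ has zero row and column sums, so the moments are those of Hoeffding (1951). The case $t=0$ is trivial. For $t>0$, Goldstein (2007, Theorem 6.1) bounds the Wasserstein distance between the standardized statistic and $\mathcal N(0,1)$ by
$$
\frac{\lambda^3}{t^3}\left\{16+\frac{56}{k-1}+\frac8{(k-1)^2}\right\}\le\frac{28\lambda^3}{t^3}.
$$
So one coupling has error at most $28\lambda^3/t^2$. The independent coupling has error at most $\sqrt2\,t$. The smaller of the two is at most $(28\lambda^3/t^2)^{1/3}(\sqrt2\,t)^{2/3}\le4\lambda$. ∎

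**Lemma A.2 (Quadratic statistics).** *Let $F$ and $G$ be symmetric $k\times k$ matrices with zero row sums. Then $\langle F,\Pi G\Pi^\top\rangle$ has mean $\operatorname{tr}F\operatorname{tr}G/(k-1)$ and standard deviation at most $2s(F,G)$.*

*Proof.* We use the decomposition of Barbour and Chen (2005), as stated by Shi and Ding (2024, Lemma C.1). For $i\ne j$, write $F_{ij}=\bar f+\bar f_i+\bar f_j+\tilde f_{ij}$, where $\bar f$ is the off-diagonal mean and $\bar f_i=\sum_{j\ne i}(F_{ij}-\bar f)/(k-2)$. Do the same for $G$. Then
$$
\sum_{i\ne j}F_{ij}G_{\pi(i)\pi(j)}=k(k-1)\bar f\bar g+2(k-2)\sum_i\bar f_i\bar g_{\pi(i)}+R,
$$
where $R$ has mean zero and variance $2\|\tilde f\|^2\|\tilde g\|^2/\{k(k-3)\}$. Since $\tilde f$ is an orthogonal projection of $F$, we have $\|\tilde f\|\le\|F\|$, and likewise for $G$.

Let $d_i=F_{ii}-\operatorname{tr}F/k$ and $d_i'=G_{ii}-\operatorname{tr}G/k$. Zero row sums give $\bar f=-\operatorname{tr}F/\{k(k-1)\}$ and $\bar f_i=-d_i/(k-2)$. Adding the diagonal terms yields
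$$
\langle F,\Pi G\Pi^\top\rangle=\frac{\operatorname{tr}F\operatorname{tr}G}{k-1}+\frac k{k-2}\sum_id_id'_{\pi(i)}+R.
$$
Apply Lemma A.1 to the middle term. The result follows because, for $k\ge6$,
$$
\frac{k}{(k-2)\sqrt{k-1}}\le\frac2{\sqrt k},\qquad \frac2{k(k-3)}\le\frac4{k^2}. \qquad ∎
$$

## B Two lemmas

The first lemma is a version of the counting argument credited in Section 1.

**Lemma B.1 (Pairwise comparisons).** *Let a finite group act on the range of $\omega$ and preserve its law. Let $\pi$ be a group element independent of $\omega$, whose law is a mixture of uniform laws on subgroups. Suppose that $\Delta(\pi\omega,\pi^{-1})=-\Delta(\omega,\pi)$ on the support of $\pi$. Let $N$ count the draws with $\Delta(\omega,\pi)\le0$ among $B$ independent copies of $\pi$. Then, for $\alpha\in(0,1)$,*
$$
\mathbb P\{2(1+N)/(B+1)\le\alpha\}\le\alpha .
$$

*Proof.* Let $q(\omega)=\mathbb P\{\Delta(\omega,\pi)\le0\mid\omega\}$. Fix $t\ge0$, and put $A=\{q\le t\}$ and $a=\mathbb P(\omega\in A)$.

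For a subgroup $H$, let $f_H(\omega)$ be the average of $\mathbf 1_A(\pi\omega)$ over $\pi\in H$. Invariance gives $\mathbb E(\mathbf 1_Af_H)=\mathbb Ef_H^2\ge a^2$. Averaging over $H$ yields $\mathbb P(\omega\in A,\pi\omega\in A)\ge a^2$.

The pairs $(\omega,\pi)$ and $(\pi\omega,\pi^{-1})$ have the same law and opposite values of $\Delta$. Hence
$$
ta\ge\mathbb P\{\omega\in A,\ \pi\omega\in A,\ \Delta(\omega,\pi)\le0\}\ge a^2/2,
$$
and so $\mathbb P(q\le t)\le2t$.

Let $k=\lfloor\alpha(B+1)/2\rfloor$. The event in the lemma is $N<k$, which is empty if $k=0$. Otherwise, let $\xi$ be the $k$th smallest of $B$ independent uniform variables on $[0,1]$, independent of $\omega$. Given $\omega$, the count $N$ is binomial with parameters $B$ and $q$. Therefore
$$
\mathbb P(N<k)=\mathbb P(q<\xi)\le2\,\mathbb E\xi=\frac{2k}{B+1}\le\alpha. \qquad ∎
$$

The second lemma bounds a norm of an unobserved component by the same norm of the data.

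**Lemma B.2 (Cancellation is rare).** *Let $\nu$ be a seminorm on $k\times l$ matrices that is invariant under row permutations. Let $G$ have zero column sums, let $F$ be arbitrary, and let $\Pi$ be uniform on $\mathbb S_k$. For $\eta\ge1/k$,*
$$
\mathbb P\{\nu(\Pi G+F)<\eta\,\nu(G)/6\}\le\eta .
$$

*Proof.* Suppose that the event has probability greater than $\eta$. Then $\nu(G)>0$. The set
$$
\mathcal B=\{\Pi:\nu(\Pi G-G)<\eta\,\nu(G)/3\}
$$
contains the identity and is closed under inversion. It contains $\Pi_0^{-1}\Pi$ whenever $\Pi_0$ and $\Pi$ lie in the event, so $\mathbb P(\mathcal B)>\eta$.

The subgroup $\Gamma$ generated by $\mathcal B$ has index less than $1/\eta\le k$. A subgroup with an orbit of size $j<k$ has index at least $\binom kj\ge k$. Hence $\Gamma$ is transitive, and the average of $\Pi G$ over $\Gamma$ is zero.

Take $\Pi\in\Gamma$ and a shortest word in $\mathcal B$ for it, of length $d$. The prefixes of lengths $0,3,\dots,3\lfloor d/3\rfloor$ give disjoint left translates of $\mathcal B$, since an intersection would shorten the word. Thus $(\lfloor d/3\rfloor+1)\eta<1$, and so $d<3/\eta$. Invariance and the triangle inequality now give
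$$
\nu(\Pi G-G)\le d\,\eta\,\nu(G)/3<\nu(G).
$$
Averaging over $\Gamma$ gives $\nu(G)<\nu(G)$, a contradiction. ∎

## C Proofs of the main results

### C.1 Proof of Theorem 3.1

**Step I. Validity.** Label each block of size $2^j$ uniformly at random by $\mathbb F_2^j$. Add to all labels in the block one uniform vector, independently across blocks. This generates a random pairing. Given the blocks and labels, the pairing is uniform on a subgroup. Hence the law of $(P,Q)$ is a mixture of uniform laws on subgroups of $\mathbb S_m\times\mathbb S_n$.

Let this group act on $\omega=(U,V)$ by $(P,Q)\omega=(PU,VQ^\top)$. The invariance required of $S$ lets us set all $\gamma_l=0$. Put
$$
\Delta=S(Y+PYQ)-S(PY+YQ).
$$
Every $(P,Q)$ in the support is its own inverse, so (3.2) is the antisymmetry required by Lemma B.1. That lemma gives the bound.

**Step II. Sharpness.** Fix $0<t<\alpha$. Let $V=0$. Let the first column of $U$ have i.i.d. uniform entries $u_i$ on $[0,1]$, and let the other columns be zero. Define
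$$
f(u,v)=\begin{cases}\mathbf 1\{(v-u)\bmod t\in(0,t/2)\},&u,v\le t,\\ \mathbf 1\{u<v\},&\text{otherwise},\end{cases}
$$
and set $S(M)=f(M_{11},\sum_{j>1}M_{1j})$.

Let $m=n\to\infty$ through powers of two, use one block in each margin, and let $B\to\infty$. With probability tending to one, $Q$ moves the first column and $P$ pairs the first row with a uniform row $i\ne1$. Then (3.1) reads $f(u_1,u_i)\le f(u_i,u_1)$. If $u_1\le t$, this holds for a set of values $u_i$ of measure $t/2$. By the law of large numbers, $p\to t$ in probability on $\{u_1\le t\}$. Thus $\liminf\mathbb P(p\le\alpha)\ge t$, and we let $t\uparrow\alpha$. ∎

### C.2 Proof of Theorem 3.2

Use the action $(P,Q)(\theta,V)=(P\theta,VQ^\top)$. The number $\rho=x^\top Q^\top w$ also equals $x^\top Qw$, because $w$ is proportional to $J_nx$. We have
$$
\widehat\theta=\theta+Vw,\qquad \widehat\theta^Q=\rho\theta+VQ^\top w.
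$$
At the state $(P\theta,VQ^\top)$, with the inverse element $(P,Q^\top)$, these two vectors become $P\theta+VQ^\top w$ and $\rho P\theta+Vw$. The first argument of $S$ therefore becomes
$$
P\theta+VQ^\top w+\rho\theta+PVw=P\widehat\theta+\widehat\theta^Q.
$$
The second argument is always $P$ times the first. So the two arguments are exchanged, and Lemma B.1 applies. ∎

### C.3 Proof of Corollary 3.1

Let $W$ be the residual of $\mathcal DX$ after regression on the $\mathcal DZ_l$. Then $PW=WQ=-W$, so $\langle W,\mathcal DM\rangle=4\langle W,M\rangle$ for every $M$. In particular, $\langle W,Z_l\rangle=0$, and $S(M)=\langle W,M\rangle$ is allowed in Definition 3.1.

Apply the test to $Y-\beta X$. The comparison (3.1) becomes $\langle W,Y-\beta X\rangle\le0$, which means that $W=0$ or $\widehat\beta_{P,Q}\le\beta$. Hence the lower endpoint exceeds $\beta$ exactly when $N<k$, that is, when $p\le\alpha/2$. By Theorem 3.1, this has probability at most $\alpha/2$. Use $-S$ for the upper endpoint. ∎

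### C.4 Proof of Proposition 3.1

Let $W=\mathcal DX$. Expand $\langle W,U+V\rangle$ into eight terms. By Assumption 2.1, their second moments sum to $2(\sigma^2+\tau^2)$, so $\mathbb E\langle W,U+V\rangle^2\le16(\sigma^2+\tau^2)$. Next,
$$
\langle W,X\rangle-1=-\langle XX^\top,P\rangle-\langle X^\top X,Q\rangle+\langle XQX^\top,P\rangle .
$$
Each of $XX^\top$, $X^\top X$ and $XQX^\top$ is symmetric, has zero row sums, and has nuclear norm at most one.

Condition on $Q$ and on the number $f$ of fixed points of $P$. Then $P$ is a uniform conjugate of a fixed involution $P_0$. The matrix $G=P_0-\mathbf 1\mathbf 1^\top/m$ has trace $f-1$, and it satisfies $\|\operatorname{diag}G\|^2\le f+1$ and $\|G\|^2\le m$. By Lemma A.2, the first and third terms have conditional second moments $O\{(f+1)/m\}$. Since $\mathbb Ef=r_1$, and the same argument applies to $Q$,
$$
\mathbb P\{\langle W,X\rangle\le1/2\}=O(r_1/m+r_2/n).
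$$
The comparison (3.1) is $\langle W,Y\rangle\le0$. Its probability $\bar q$ satisfies
$$
\bar q\le\mathbb P\{\langle W,X\rangle\le1/2\}+64(\sigma^2+\tau^2)/\beta^2 .
$$
Finally, $\mathbb Ep\le2/B+2\bar q$, and Markov's inequality gives the result. ∎

### C.5 Proof of Theorem 4.1

Centering commutes with permutations, so we may assume that $U$ and $V$ have zero row and column sums. By Assumption 2.1, we may write $Y=PU+VQ$ and condition on $(U,V)$. In this proof, $P$ and $Q$ are independent and uniform on $\mathbb S_m$ and $\mathbb S_n$. The conditions on $\eta$ imply $\varepsilon\le1/2$, $\eta\ge1/n_*$ and $n_*\ge6$.

By Lemma A.1, $T=\langle X,PU\rangle+\langle X,VQ\rangle$ has conditional variance $t^2=t_U^2+t_V^2$, where
$$
t_U^2=\frac{\|UX^\top\|^2}{m-1},\qquad t_V^2=\frac{\|X^\top V\|^2}{n-1}.
$$
Define also
$$
G_U=\frac{\|X^\top PU\|^2}{n-1},\qquad G_V=\frac{\|VQX^\top\|^2}{m-1},
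$$
and let $D_U$ and $D_V$ be $\|U\|^2$ and $\|V\|^2$ divided by $(m-1)(n-1)$.

**Step I. Cross terms.** Given $Q$, Lemma A.1 and Chebyshev's inequality show that, with probability at least $1-\eta$,
$$
2|\langle VQX^\top,PUX^\top\rangle|\le\varepsilon\left(\|VQX^\top\|^2+\|UX^\top\|^2\right).
$$
On this event, $|v_{\rm r}-t_U^2-G_V|\le\varepsilon(t_U^2+G_V)\le2\varepsilon v_{\rm r}$. In the same way, each of the inequalities
$$
|v_{\rm c}-t_V^2-G_U|\le2\varepsilon v_{\rm c},\qquad |v_{\rm rc}-D_U-D_V|\le2\varepsilon v_{\rm rc}
$$
holds with probability at least $1-\eta$.

**Step II. The variance.** We have $(n-1)G_U=\langle XX^\top,PUU^\top P^\top\rangle$. By Lemma A.2, with probability at least $1-\eta$,
$$
|G_U-D_U|\le\frac{2\,s(XX^\top,UU^\top)}{\sqrt\eta\,(n-1)}.
$$
The function $\|\operatorname{diag}MM^\top\|^{1/2}$ is the $\ell_4$ norm of the row lengths of $M$, and $\|MM^\top\|^{1/2}$ is the Schatten $4$-norm of $M$. Hence $M\mapsto s(XX^\top,MM^\top)^{1/2}$ is a norm that is invariant under row permutations. Lemma B.2, applied given $Q$, shows that
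$$
s(XX^\top,UU^\top)\le36\eta^{-2}s(XX^\top,YY^\top)
$$
with probability at least $1-\eta$.

Repeat both arguments for the columns. Outside four events, each of probability at most $\eta$, we obtain $|G_U-D_U|+|G_V-D_V|\le72\eta^{-5/2}g$. Together with Step I, this gives
$$
\mathbb P(|\widehat v-t^2|\le e)\ge1-7\eta. \tag{C.1}
$$

**Step III. Normal approximation.** Let
$$
\lambda=\frac{\|UX^\top\|_3}{(m-1)^{1/3}}+\frac{\|X^\top V\|_3}{(n-1)^{1/3}}.
$$
Apply the coupling of Lemma A.1 independently to the two summands of $T$. This gives a standard normal $\zeta$ with $\mathbb E|T-t\zeta|\le4\lambda$. Thus $T\le t\zeta+4\lambda/\eta$ with probability at least $1-\eta$.

Now apply Lemma B.2 to the seminorm $M\mapsto\|MX^\top\|_3$ and to its column analogue. It gives $\lambda\le6\ell/\eta$ with probability at least $1-2\eta$.

**Step IV. Conclusion.** We have $\zeta\le z_{\alpha-10\eta}$ except with probability $\alpha-10\eta$, and $z_{\alpha-10\eta}>0$. The exceptional probabilities sum to at most $\alpha$. Outside the exceptional events, $t^2\le\widehat v+e$ and $T\le z_{\alpha-10\eta}t+24\eta^{-2}\ell$, so (4.1) fails. ∎

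### C.6 Proof of Theorem 4.2

Rescale so that $\sigma=1$. Double centering removes the means of $U$ and $V$, so we take these means to be zero. Centering increases each norm below by at most a constant factor, so it suffices to bound the uncentered matrices. Note that $h\ge1/n_*$ and $\sum_i\|X_i\|^4\le h$.

**Step I. The term $\ell$.** Assumption 4.1 gives
$$
\mathbb E\|UX^\top\|_4^4\le\kappa m\sum_i(X_i\Sigma_UX_i^\top)^2\le\kappa mh .
$$
The entries of a row of $V$ are independent, with fourth moments at most $\kappa^3$. Therefore
$$
\mathbb E\|VX^\top\|_4^4\le3\kappa^3m\sum_i\|X_i\|^4\le3\kappa^3mh .
$$
Also, $\|XX^\top\|_4^4\le1\le mh$. Hence $\|YX^\top\|_4^4=O_{\mathbb P}(mh)$.

Second moments show that $v_{\rm r}$, $v_{\rm c}$ and $v_{\rm rc}$ are $O_{\mathbb P}(1)$. The inequality $\|M\|_3^3\le\|M\|\,\|M\|_4^2$, with the same bounds for the columns, now gives $\ell=O_{\mathbb P}(h^{1/6})$.

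**Step II. The term $g$.** We have $\|\operatorname{diag}XX^\top\|^2\le h$ and
$$
\|\operatorname{diag}YY^\top\|^2\le n\|Y\|_4^4=O_{\mathbb P}(mn^2).
$$
Moreover,
$$
\mathbb E\|UU^\top\|^2\le\kappa^3mn^2+m^2\|\Sigma_U\|^2,\qquad
\mathbb E\|V^\top V\|^2\le\kappa^3nm^2+n^2\|\Sigma_V\|^2 .
$$
The triangle inequality for the Schatten $4$-norm gives
$$
\frac{\|YY^\top\|}{mn}=O_{\mathbb P}\left(n_*^{-1/2}+\frac{\|\Sigma_U\|}n+\frac{\|\Sigma_V\|}m\right).
$$
Since $\|XX^\top\|=\|X^\top X\|\le1$, these bounds and their column analogues yield $g=O_{\mathbb P}(h^{1/2})$. Also, $\varepsilon=O\{(h/\eta)^{1/2}\}$. Because $h=o(\eta^{12})$, both $e$ and $\eta^{-2}\ell$ are $o_{\mathbb P}(1)$.

**Step III. The variance estimator.** The quantity $t_U^2$ in Section C.5 is the trace of the sample covariance of the rows of $UX^\top$. These rows are i.i.d., and the fourth moment of their length is at most $\kappa$. Thus $t_U^2=\operatorname{tr}(X\Sigma_UX^\top)+o_{\mathbb P}(1)$. The same argument for $t_V^2$ gives $t^2\to1$ in probability.

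When $\beta=0$, (C.1) then implies $\widehat v\to1$ in probability. Adding $\beta X$ changes each of $\sqrt{v_{\rm r}}$, $\sqrt{v_{\rm c}}$ and $\sqrt{v_{\rm rc}}$ by at most $|\beta|/\sqrt{n_*-1}$. So the same limit holds for bounded $\beta$, and the right side of (4.1) tends to $z_\alpha$ in probability.

**Step IV. Power.** The difference $T-\beta$ is a sum of $m+n$ independent centered variables. Their variances sum to one, and their fourth moments sum to at most $\kappa h$. Lyapunov's theorem gives $T-\beta\rightsquigarrow\mathcal N(0,1)$, which proves the power formula.

For the last statement, the covariance operator of $U+V$ maps $X$ to $X\Sigma_U+\Sigma_VX$. If this equals $\sigma^2X$, the Gaussian likelihood ratio of $\beta$ to $0$ is $\exp\{(\beta T-\beta^2/2)/\sigma^2\}$. By the Neyman–Pearson lemma, the test $T>\sigma z_\alpha$ is most powerful, and its power is $\Phi(\beta/\sigma-z_\alpha)$. ∎
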